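\documentclass[preprint,12pt]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Sup}{\mathscr{S}}
\newcommand*{\wt}{\mathrm{wt}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\begin{frontmatter}

\title{Eulerian orientations and Hadamard codes:\\ A short proof via two cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shao and Tang found two tractable classes of constraint functions for the problem of counting Eulerian orientations (\#EO). They proved that the non-trivial kernels of these classes are exactly the multiples of balanced Hadamard codes. We give a short, self-contained proof of this characterization that uses no induction. By comparing two cosets of one linear space, we show directly that a non-trivial kernel becomes an affine space when a single constant word is added. One multiplication by the Hadamard matrix then identifies the space.
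\end{abstract}

\begin{keyword}
Eulerian orientations \sep Hadamard codes \sep Affine signatures \sep Counting problems
\end{keyword}

\end{frontmatter}

\section{Introduction}

An orientation of a graph is \emph{Eulerian} if the in-degree and the out-degree agree at every vertex. Such an orientation exists exactly when all degrees are even, but counting them is \#P-complete~\cite{MW}. Local constraints can make the count easy again, as happens in some cases of the six-vertex model~\cite{CFX}. Shao and Tang~\cite{ST} extended these cases to two infinite families of constraints, and found that the first level of each family is described by the Hadamard code. In this paper, we give a short proof of that description.

We begin with the counting problem. A \emph{signature} of arity $n$ is a function $f:\Z_2^n\to\{0,1\}$. We identify it with its support $\Sup(f)=f^{-1}(1)$, a binary code of length $n$. It is an \emph{EO signature} if every word of $\Sup(f)$ has Hamming weight $n/2$. An instance of \#EO$(\mathcal F)$ is a graph in which each vertex carries an EO signature from $\mathcal F$, with one variable for each incident edge. An orientation sets this variable to $1$ if the edge leaves the vertex and to $0$ if it enters. The task is to count the orientations that satisfy every signature.

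\begin{example}
The signature with support $\{1100,1010,1001\}$ defines one of the tractable six-vertex models of~\cite{CFX}. Its first variable is constantly $1$. Its support is not an affine space, but becomes one when $1111$ is added.
\end{example}

The \#EO framework is due to Cai, Fu and Shao~\cite{CFS}, whose dichotomy under arrow reversal symmetry is an ingredient of the classification of real-valued Holant problems~\cite{SC}. Without that symmetry, further tractable classes appear. Those of~\cite{ST} are the \emph{$\delta_1$-affine} and the \emph{$\delta_0$-affine} signatures. Each class, together with the affine signatures, is tractable by a chain reaction algorithm, while mixing the two classes is \#P-hard. Both classes are defined recursively, and we need only their first level.

We call $f$ \emph{affine}, and write $f\in\mathscr A$, if $\Sup(f)$ is the solution set of a system of linear equations over $\Z_2$, not necessarily homogeneous. For $b\in\{0,1\}$, let $\delta_b$ be the unary signature with support $\{b\}$. We write $\delta_b\mid f$ if some variable equals $b$ throughout $\Sup(f)$. The signature $\delta_b^{\otimes m}\otimes h$ is obtained from $h$ by adding $m$ such variables. The signature $h_j^b$ is obtained from $h$ by fixing the $j$-th variable to $b$ and deleting it. Signatures and codes are considered up to a permutation of variables.

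\begin{definition}[Kernels~\cite{ST}]\label{def:kernel}
An {\rm EO} signature $f$ is a \emph{$\delta_1$-affine kernel} if $f=\delta_1^{\otimes m}\otimes h$ with $m\geq1$ and $h$ of positive arity, where
\begin{enumerate}
\item $\delta_1\nmid h$ and $h\notin\mathscr A$;
\item $h_j^0\in\mathscr A$ for every variable $x_j$ of $h$.
\end{enumerate}
Exchanging $0$ and $1$ defines a \emph{$\delta_0$-affine kernel}. A kernel $f$ is \emph{non-trivial} if $|\Sup(f)|>3$.
\end{definition}

Sylvester's Hadamard matrix $H_{2^k}$ has rows and columns indexed by $\Z_2^k$, and its $(u,a)$ entry is $(-1)^{u\cdot a}$. The \emph{0-Hadamard code} records the exponents in each row:
\[
\mathscr H^0_{2^k}=\bigl\{(u\cdot a)_{a\in\Z_2^k}\ \big|\ u\in\Z_2^k\bigr\}.
\]
Deleting the zero word leaves the \emph{balanced 0-Hadamard code} $\mathscr H^{\rm 0b}_{2^k}$. Flipping all bits of that code gives the \emph{balanced 1-Hadamard code} $\mathscr H^{\rm 1b}_{2^k}$. The \emph{$m$-multiple} of a code is obtained by writing each codeword $m$ times in a row.

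\begin{theorem}[Shao and Tang~\cite{ST}]\label{thm:main}
An {\rm EO} signature $f$ is a $\delta_1$-affine kernel if and only if one of the following holds:
\begin{enumerate}
\item[\rm(i)] $\Sup(f)$ is the $m$-multiple of $\mathscr H^{\rm 1b}_{2^k}$ for some $k\geq3$ and $m\geq1$;
\item[\rm(ii)] $|\Sup(f)|=3$, $\delta_1\mid f$ and $\delta_0\nmid f$.
\end{enumerate}
The same is true with $0$ and $1$ exchanged.
\end{theorem}

Case (i) describes the non-trivial kernels and is the main theorem of~\cite{ST} (Theorem~13 there; we use the numbering of the full version). Case (ii) completes it to their Theorem~6.\footnote{The condition $\delta_1\mid f$ is omitted from the statement of \cite[Theorem~6]{ST}, but appears in the remark before \cite[Theorem~13]{ST}. It is needed: $\{100011,010101,001110\}$ is an EO signature with no constant variable, so it is not a kernel.}

The original proof occupies Lemmas~14--24 of~\cite{ST}. It first determines the support size, the arity and the column counts of a kernel by a recursive argument, and then reduces to kernels without repeated columns. It identifies these by an induction on $k$, using auxiliary ``butterfly'' signatures and a case analysis of triples of words. Only in the last lemma does the kernel, with a constant word added, turn out to be affine. We prove this fact first, directly from the definition (Lemma~\ref{lem:linear}). The size, the arity and the multiplicity of the columns then come out of one matrix identity (Lemma~\ref{lem:hadamard}).

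Several ingredients come from earlier work. Our opening step, choosing an extremal column by double counting, also opens the proof of \cite[Lemma~15]{ST}. Adding the constant word, and summing three words that agree in one position, both occur in \cite[Lemma~24]{ST}. Meng, Wang and Xia~\cite{MWX1} likewise pass from a support to its affine span in their study of pure signatures. Lemma~\ref{lem:hadamard} is a special case of Bonisoli's theorem on equidistant linear codes~\cite{Bon}, and we include its standard proof by characters (compare~\cite{WW}). Our contribution is the coset argument of Lemma~\ref{lem:linear}.

The complexity of \#EO has since been settled: Meng, Wang and Xia~\cite{MWX2} proved an $\mathrm{FP}^{\mathrm{NP}}$ versus \#P dichotomy, and Guan, Shao and Shi~\cite{GSS} removed the NP oracle. Those results classify problems by their complexity, whereas Theorem~\ref{thm:main} lists the kernels explicitly. We know of no earlier proof of it besides that of Shao and Tang. We do not reprove their algorithm or their hardness result.

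Section~\ref{sec:pre} fixes notation and recalls two facts about affine sets. Section~\ref{sec:char} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

\subsection{Definitions and notations}

Words are added coordinatewise modulo $2$. We write $\alpha_j$ for the bit of $\alpha$ in position $j$, $\wt(\alpha)$ for its Hamming weight, and $\vec0$ for the zero word. For a code $C$, the \emph{$j$-th section} of $C$ is
\[
C_j=\{\alpha\in C\mid\alpha_j=1\}.
\]
Inserting or deleting a constant position does not affect whether a code is affine. Thus, for $C=\Sup(h)$, the section $C_j$ is affine if and only if $h_j^1\in\mathscr A$.

\subsection{Affine signatures}

We use the following facts from linear algebra over $\Z_2$.
\begin{enumerate}
\item[(A1)] A set is affine if and only if it contains $\alpha+\beta+\gamma$ whenever it contains $\alpha,\beta,\gamma$. In particular, intersections of affine sets are affine, and so are all sets of size at most $2$. A nonempty affine set is a coset of a linear space, so its size is a power of $2$.
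\item[(A2)] Let $V$ be a linear space and $j$ a position. Either position $j$ is constant on each coset of $V$, or it equals $1$ on exactly half of each coset of $V$.
\end{enumerate}
In (A2), the second alternative holds when some $v\in V$ has $v_j=1$, since adding $v$ then exchanges the two halves.

\section{Characterization of $\delta_1$-affine and $\delta_0$-affine kernels}\label{sec:char}

Flipping all bits exchanges the two versions of Theorem~\ref{thm:main}. We prove the $\delta_0$ version, in which the relevant affine space is linear.

In Section~\ref{sub:linear}, we show that a non-trivial kernel is a linear code with its zero word removed. The idea is that the largest section contains more than half of the words. Any other coset of the same linear space must therefore have a missing word, and we show that only $\vec0$ can be missing. In Section~\ref{sub:hadamard}, we identify the linear code and deduce the theorem.

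\subsection{Adding the zero word gives a linear code}\label{sub:linear}

\begin{lemma}\label{lem:linear}
Let $C\subseteq\Z_2^\ell$ be a non-affine code with $|C|>3$. Suppose that every word of $C$ has weight greater than $\ell/2$, and that every section $C_j$ is affine. Then $C\cup\{\vec0\}$ is a linear space.
\end{lemma}

\begin{proof}
Let $Z$ be a largest section. Since $\sum_j|C_j|=\sum_{\alpha\in C}\wt(\alpha)>\ell|C|/2$, we have $|Z|>|C|/2\geq2$. The set $Z$ is a coset of a linear space $V$, and $Z\neq C$ because $C$ is not affine.

Take any $\rho\in C\setminus Z$, and let $T=\rho+V$. The cosets $T$ and $Z$ are disjoint, and $|C\setminus Z|<|Z|=|T|$. Hence
\begin{equation}\label{eq:missing}
T\not\subseteq C .
\end{equation}

\smallskip\noindent
\textbf{Claim 1:} \emph{If some $\alpha\in C\cap T$ and some $\zeta\in Z$ have $\alpha_j=\zeta_j=1$, then every $\tau\in T$ with $\tau_j=1$ lies in $C$.}

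Since $\alpha+\tau\in V$, the word $\zeta'=\zeta+\alpha+\tau$ lies in $Z$, and $\zeta'_j=1$. So $\alpha,\zeta,\zeta'$ all lie in the affine set $C_j$, and so does their sum $\tau$.

\smallskip\noindent
\textbf{Claim 2:} \emph{$|C\cap T|>|T|/2$.}

The word $\rho$ shares a $1$ with any word of $Z$, as both have weight greater than $\ell/2$. By Claim~1 and (A2), $|C\cap T|\geq|T|/2>1$. So we can choose $\alpha,\beta\in C\cap T$ and a position $j$ with $\alpha_j=1$ and $\beta_j=0$. By (A2), position $j$ equals $1$ on half of $T$ and on half of $Z$. Claim~1 puts this half of $T$ in $C$, and $\beta$ is one more word of $C\cap T$.

\smallskip\noindent
\textbf{Claim 3:} \emph{Every nonzero $\tau\in T$ lies in $C$.}

By \eqref{eq:missing} and Claim~2, $|T|/2<|C\cap T|<|T|$, so $C\cap T$ is not affine by (A1). Choose $j$ with $\tau_j=1$. Position $j$ is not constant on $T$, for otherwise $C\cap T=C_j\cap T$ would be affine. By (A2), it equals $1$ on half of $T$ and on half of $Z$. This half of $T$ meets $C$ by Claim~2, so Claim~1 gives $\tau\in C$.

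\smallskip
By \eqref{eq:missing} and Claim~3, we have $\vec0\in T$. Thus $T=V$, and $V\setminus\{\vec0\}\subseteq C$. Since $\rho\in T$ was an arbitrary word of $C\setminus Z$, we also have $C\setminus Z\subseteq V$. Therefore $C\cup\{\vec0\}=V\cup Z$. The union of a binary linear space and one of its cosets is a linear space.
\end{proof}

\subsection{Balanced Hadamard codes characterize kernels}\label{sub:hadamard}

\begin{lemma}[A case of Bonisoli's theorem~\cite{Bon}]\label{lem:hadamard}
Let $L\subseteq\Z_2^n$ be a linear space of dimension $k\geq1$ in which every nonzero word has weight $n/2$. Then $m=n/2^k$ is an integer, and $L$ is the $m$-multiple of $\mathscr H^0_{2^k}$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_n\in\Z_2^k$ be the columns of a generator matrix of $L$. The words of $L$ are $c(u)=(u\cdot a_1,\dots,u\cdot a_n)$ for $u\in\Z_2^k$, and $c(u)=\vec0$ only for $u=\vec0$. Let $\mu(a)$ be the number of columns equal to $a$, and let $H=H_{2^k}$. Over the reals,
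\[
(H\mu)(u)=\sum_{j=1}^n(-1)^{u\cdot a_j}=n-2\,\wt(c(u))=
\begin{cases} n,&u=\vec0,\\ 0,&u\neq\vec0.\end{cases}
\]
Multiply by $H$ again. Since $H^2=2^kI$ and the column of $H$ indexed by $\vec0$ consists of $1$s, we get $2^k\mu(a)=n$ for all $a$. So every $a\in\Z_2^k$ occurs as a column exactly $m$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f=\delta_0^{\otimes m}\otimes h$ be a $\delta_0$-affine kernel of arity $n$. Since $h$ is not affine, $|\Sup(f)|=|\Sup(h)|\geq3$.

Suppose that $|\Sup(f)|>3$. The words of $\Sup(h)$ have length $n-m$ and weight $n/2>(n-m)/2$, and all sections of $\Sup(h)$ are affine. By Lemma~\ref{lem:linear}, $\Sup(h)\cup\{\vec0\}$ is linear, and hence so is $\Sup(f)\cup\{\vec0\}$. Its dimension $k$ is at least $3$, because $2^k-1>3$. By Lemma~\ref{lem:hadamard}, $\Sup(f)$ is a multiple of $\mathscr H^{\rm 0b}_{2^k}$, which is case (i).

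Suppose that $|\Sup(f)|=3$. We have $\delta_0\mid f$ by definition. Also $\delta_1\nmid f$, since otherwise $\Sup(h)$ would equal one of its own sections and be affine. This is case (ii).

Conversely, let $f$ be an EO signature satisfying the $\delta_0$ version of (i) or (ii). Then $\delta_0\mid f$; in case (i) this comes from the column $a=\vec0$. Removing all constant-$0$ variables, write $f=\delta_0^{\otimes m'}\otimes h$ with $m'\geq1$ and $\delta_0\nmid h$. The size of $\Sup(h)$ is odd and at least $3$, so $h$ has positive arity and is not affine. It remains to check that the sections of $\Sup(h)$ are affine. In case (i), they are also the sections of the linear space $\Sup(h)\cup\{\vec0\}$. In case (ii), each has at most two words, because $\delta_1\nmid f$. In both cases they are affine by (A1), so $f$ is a $\delta_0$-affine kernel.
\end{proof}

\begin{remark}
The hardness proof of~\cite{ST} uses, besides the characterization, a way of passing from a kernel to a smaller one (Lemma~23(1) there). This also follows from Lemma~\ref{lem:hadamard}. Let $\Sup(f)$ be the $m$-multiple of $\mathscr H^{\rm 0b}_{2^k}$ with $k\geq3$, and let $x_j$ be a non-constant variable. The words of $\Sup(f)$ with $x_j=0$ have weight half their length, and together with $\vec0$ they form a linear space of dimension $k-1$. So they are the $2m$-multiple of $\mathscr H^{\rm 0b}_{2^{k-1}}$.
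\end{remark}

\end{document}
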